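\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\vol}{vol}

\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\so}{{\rm SO}}
\newcommand{\M}{{\rm M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\defi}[1]{\textit{#1}}

\title[Bounding the packing density by comparing two packings]{Bounding the
  packing density of a convex body by comparing two packings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{52C17, 43A35}

\keywords{Packings of congruent copies, functions of positive type,
  Euclidean motion group, Delsarte's method, Cohn--Elkies bound}

\begin{document}

\begin{abstract}
  Oliveira and Vallentin showed that a function of positive type on
  the Euclidean motion group, subject to a sign condition, bounds the
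  density of packings of congruent copies of a convex body. We give a
  short and elementary proof of their theorem under its original
  hypotheses. The proof moves a large finite packing over a small one
  and evaluates one integral exactly. It needs no periodic packings,
  no harmonic analysis, and no truncation of the function or estimate
  of its tails.
\end{abstract}

\maketitle

\section{Introduction}

Why should a function of positive type limit how densely a body can be
packed?

Fix a \defi{convex body}~$\Kcal \subseteq \R^n$, that is, a compact
convex set whose interior~$\Kcal^\circ$ is nonempty. Rotated and
translated copies of~$\Kcal$ form a \defi{packing} if no two of them
share an interior point. Oliveira and Vallentin~\cite{OliveiraV}
bounded the density of such packings in terms of an auxiliary function
on the group of motions of~$\R^n$. Their result is
Theorem~\ref{thm:main} below, and our purpose is to give a simpler
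proof of it. We begin with the ways in which bounds of this kind have
been proved before.

The method comes from the work of Delsarte~\cite{Delsarte} on codes.
Cohn and Elkies~\cite{CohnE} applied it to sphere packings by passing
to periodic packings and using Poisson summation. This requires decay
hypotheses, which were later removed by Cohn and
Kumar~\cite[\S9]{CohnK}.

Oliveira and Vallentin, following their earlier paper with de
Laat~\cite{LaatOV}, also pass to periodic packings. They extend the
Lov\'asz theta number to graphs on compact spaces, periodize the
auxiliary function, and verify that the resulting kernel is feasible
for the theta number. This settles the case of bounded support, and an
approximation argument then gives the general case.

Periodic packings can be avoided. Cohn and Zhao
\cite[Theorem~3.3]{CohnZ} prove the Cohn--Elkies bound by subtracting
a uniform background from the packing: they place point masses at the
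centers lying in a ball of radius~$r$, subtract a suitable multiple of
Lebesgue measure on the ball of radius~$r + \sqrt{r}$, and apply
positivity to the difference. Of the three terms that result, two are
averages of truncated integrals of the function, and their limits are
found by showing that the tails and the boundary layer are
negligible. This is the simplest earlier argument we know. It is
written for~$\R^n$, but it adapts to the motion group without a new
idea, so it is the proof with which ours should be compared.

Other proofs aim at more general spaces. Berdysheva and
R\'ev\'esz~\cite{BerdyshevaR}, building on Kolountzakis and
R\'ev\'esz~\cite{KolountzakisR}, treat locally compact Abelian
groups. Wackenhuth~\cite{Wackenhuth} treats ball packings in
hyperbolic and other homogeneous spaces by means of invariant random
packings and the spherical transform.

\subsection{The main theorem}

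A \defi{motion} is a map~$g\colon z \mapsto x + Az$ with~$x \in \R^n$
and~$A \in \so(n)$; we write~$g = (x, A)$. Under composition the
motions form the \defi{Euclidean motion group}~$\M(n)$, with
identity~$e = (0, I)$. We integrate over it with respect
to~$dg = dx\, dA$, where~$dx$ is Lebesgue measure and~$dA$ is the Haar
probability measure of~$\so(n)$. A bounded measurable function~$f$
on~$\M(n)$ is of \defi{positive type} if~$f(g^{-1}) = \overline{f(g)}$
for all~$g$ and
\begin{equation}
\label{eq:pos-type}
\int_{\M(n)} \int_{\M(n)} f(h^{-1} g) \rho(g) \overline{\rho(h)}\, dh\, dg
\geq 0 \qquad \text{for all~$\rho \in L^1(\M(n))$.}
\end{equation}

Let~$B(p, r)$ be the closed ball with center~$p$ and radius~$r$, and
let~$V(r)$ be its volume. If~$\Pcal$ is the union of the bodies of a
packing, then the \defi{upper density} of the packing is
\[
\limsup_{r \to \infty}\, \sup_{p \in \R^n}
\frac{\vol(\Pcal \cap B(p, r))}{V(r)}.
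\]
It is at least the density whenever the density exists.

\begin{theorem}[Oliveira and Vallentin {\cite[Theorem~1.1]{OliveiraV}}]
\label{thm:main}
Suppose that~$\Kcal \subseteq \R^n$ is a convex body and
that~$f\colon \M(n) \to \R$ is bounded and integrable, with the
following properties:

\begin{enumerate}
\item[(i)] $f$ is a continuous function of positive type;

\item[(ii)] $f(g) \leq 0$ for every motion~$g$
  with~$\Kcal^\circ \cap g\Kcal^\circ = \emptyset$;

\item[(iii)] the integral~$\lambda = \int_{\M(n)} f(g)\, dg$ is
  positive.
\end{enumerate}

\noindent
Then every packing of congruent copies of~$\Kcal$ has upper density at
most
\[
\frac{f(e)}{\lambda} \vol \Kcal.
\]
\end{theorem}

Instead of comparing a packing with a uniform background, we compare
it with a second packing. The sum of~$f$ over all pairs of bodies, one
from each packing, is at most~$f(e)$ times the average size of the two
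packings. We integrate this sum over all relative positions, and each
pair contributes exactly~$\lambda$.

This removes the analytic estimates that remain in the argument of
Cohn and Zhao. Positivity is applied only to finite sums with
coefficients~$\pm 1$, so there is no background measure and no
multiplier to choose. The function is integrated over the whole group,
so there are no truncated integrals and no error terms. The outcome is
an inequality between sizes of finite packings,
namely~\eqref{eq:finite} below, in which~$f$ appears only through the
numbers~$f(e)$ and~$\lambda$. To pass from it to the theorem one needs
only that~$V(r + c) / V(r) \to 1$ for fixed~$c$.

Several ingredients are borrowed. The language of independent sets is
that of~\cite{OliveiraV}, and discarding off-diagonal terms is the
basic step of Delsarte's method. Averaging over positions is a
standard device in packing problems; see for
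instance~\cite[\S2]{CohnZ}. The closest earlier construction is that
of~\cite{KolountzakisR, BerdyshevaR}, where, in an Abelian group, $f$
is convolved with a finite piece of a packing and with its
reflection. This gives the function we integrate, in the case of two
equal packings; its integral is bounded there by appealing to the
solution of the extremal problem for a tile. What we add is the use of
two packings of very different sizes, for which the trivial bound on
the integral suffices. We do not know of an earlier proof along these
lines, even for spheres.

\section{Proving the bound}
\label{sec:proof}

From now on~$\Kcal$ and~$f$ are as in Theorem~\ref{thm:main}. For a
motion~$g = (x, A)$ let~$\|g\|$ be the Euclidean norm of~$x$. Then
\[
\|gh\| \leq \|g\| + \|h\| \qquad\text{and}\qquad \|g^{-1}\| = \|g\|,
\]
and the set~$\M_r = \{\, g \in \M(n) : \|g\| \leq r\,\}$ has
measure~$V(r)$. The measure on~$\M(n)$ is invariant under
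multiplication on either side, as one sees from
\[
(y, B)(x, A) = (y + Bx, BA) \qquad\text{and}\qquad
(x, A)(y, B) = (x + Ay, AB)
\]
by integrating first over~$x$ and then over~$A$.

Fix~$D > 0$ with~$\Kcal \subseteq B(0, D/2)$. If~$\|g\| > D$,
then~$\Kcal$ and~$g\Kcal$ are disjoint, so by~(ii)
\begin{equation}
\label{eq:far}
f(g) \leq 0 \qquad \text{whenever~$\|g\| > D$.}
\end{equation}

\subsection{Packing density and finite packings}
\label{sec:density}

Call~$X \subseteq \M(n)$ \defi{independent} if
$g\Kcal^\circ \cap h\Kcal^\circ = \emptyset$ for all
distinct~$g$,~$h \in X$. If~$X$ is independent, then so are its
subsets, and so is~$tX$ for every motion~$t$.

Let~$\alpha(r)$ be the largest size of an independent subset
of~$\M_r$. The corresponding bodies lie in~$B(0, r + D)$,
so~$\alpha(r) \vol \Kcal^\circ \leq V(r + D)$. Since
$V(r + D) / V(r) \to 1$, we may put
\begin{equation}
\label{eq:delta}
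\delta = \limsup_{r \to \infty} \frac{\alpha(r)}{V(r)}
= \limsup_{r \to \infty} \frac{\alpha(r + D)}{V(r)} < \infty.
\end{equation}

Take the bodies of a packing that meet~$B(p, r)$ and translate them
by~$-p$. Each is then of the form~$g\Kcal$ with~$g \in \M_{r + D}$, so
there are at most~$\alpha(r + D)$ of them. Hence every packing has
upper density at most~$\delta \vol \Kcal$, and it suffices to show
that~$\delta \leq f(e) / \lambda$.

\subsection{Comparing two packings}

We use the standard fact (cf.\ Folland
\cite[Proposition~3.35]{Folland}) that
\begin{equation}
\label{eq:psd}
\sum_{i, j = 1}^m c_i c_j f(g_j^{-1} g_i) \geq 0
\end{equation}
for all real numbers~$c_1$, \dots,~$c_m$ and all motions~$g_1$,
\dots,~$g_m$, distinct or not. To see it, let~$U$ be a compact
neighborhood of~$e$, of measure~$u$, and take
$\rho = u^{-1} \sum_i c_i \mathbf{1}_{g_i U}$
in~\eqref{eq:pos-type}. As~$U$ shrinks to~$e$, the double integral
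tends to the sum in~\eqref{eq:psd}, because~$f$ is continuous. In
particular~$f(e) \geq 0$.

For finite sets~$X$, $Y \subseteq \M(n)$ write
\[
S(X, Y) = \sum_{g \in X} \sum_{h \in Y} f(h^{-1} g).
\]
Since~$f(g^{-1}) = f(g)$, we have~$S(X, Y) = S(Y, X)$.

\begin{lemma}
\label{lem:two}
If~$X$ and~$Y$ are finite independent sets, then
\[
2 S(X, Y) \leq S(X, X) + S(Y, Y) \leq f(e) (|X| + |Y|).
\]
\end{lemma}

\begin{proof}
The first inequality is~\eqref{eq:psd} for the elements of~$X$ with
coefficient~$1$ followed by the elements of~$Y$ with
coefficient~$-1$. For the second, note that distinct elements~$g$
and~$h$ of an independent set satisfy
$\Kcal^\circ \cap h^{-1} g \Kcal^\circ = \emptyset$, so
that~$f(h^{-1} g) \leq 0$ by~(ii).
\end{proof}

\subsection{A proof of Theorem~\ref{thm:main}}

Let~$R$, $r > 0$ and choose independent sets~$X \subseteq \M_R$
and~$Y \subseteq \M_r$ with~$|X| = \alpha(R)$ and~$|Y| = \alpha(r)$.
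We keep~$Y$ in place and move~$X$ by a motion~$t$. Let
\[
Z_t = tX \cap \M_{r + D}
\]
be the part of~$tX$ that lands near~$Y$.

If~$g \in tX \setminus Z_t$ and~$h \in Y$, then
$\|h^{-1} g\| \geq \|g\| - \|h\| > D$, and so~$f(h^{-1} g) \leq 0$
by~\eqref{eq:far}. Moreover, $Z_t$ and~$Y$ are both independent
subsets of~$\M_{r + D}$. Dropping these nonpositive terms and applying
Lemma~\ref{lem:two}, we get
\[
S(tX, Y) \leq S(Z_t, Y) \leq f(e)\, \alpha(r + D)
\qquad \text{for all~$t \in \M(n)$.}
\]
If~$\|t\| > R + r + D$, then~$Z_t$ is empty,
because~$\|tg\| \geq \|t\| - R$ for~$g \in X$. For these~$t$ we
therefore have~$S(tX, Y) \leq 0$.

Now integrate over~$t$. The sum~$S(tX, Y)$ has one
term~$f(h^{-1} t g)$ for each pair~$(g, h) \in X \times Y$, and by the
invariance of the measure each term has integral~$\lambda$. Thus
\begin{equation}
\label{eq:finite}
\lambda\, \alpha(R)\, \alpha(r) = \int_{\M(n)} S(tX, Y)\, dt
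\leq f(e)\, \alpha(r + D)\, V(R + r + D).
\end{equation}

Divide by~$V(R)$ and take the upper limit as~$R \to \infty$, with~$r$
fixed, to obtain
\[
\lambda \delta\, \alpha(r) \leq f(e)\, \alpha(r + D).
\]
Divide by~$V(r)$ and take the upper limit as~$r \to \infty$.
By~\eqref{eq:delta} this gives~$\lambda \delta^2 \leq f(e) \delta$. So
$\delta \leq f(e) / \lambda$, the case~$\delta = 0$ being trivial, and
by~\S\ref{sec:density} the theorem is proved. \qed

\subsection{Changing the body or the group}

Convexity was never used: the proof applies to any compact set~$\Kcal$
with nonempty interior. Of~$\so(n)$ we used only that it is a compact
group of orthogonal matrices. It may therefore be replaced throughout
by any closed subgroup~$H$ of the orthogonal group, and one obtains
the same bound for packings of the bodies~$x + A\Kcal$
with~$A \in H$. The full orthogonal group allows reflected copies. The
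trivial group gives the bound of Cohn and Elkies for packings of
translates, for every continuous and integrable auxiliary function.

\end{document}
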